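\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\H{\mathbb{H}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\hcap}{hcap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The trunks of CLE(4) explorations via two martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller, Sheffield and Werner showed that the $\SLE_4^{\langle\mu\rangle}(-2)$ exploration of a $\CLE_4$ consists of loops attached to a trunk, and that this trunk is an $\SLE_4(\rho,-2-\rho)$ for some $\rho\in(-2,0)$. Lehmkuehler proved that $\mu=-\pi\cot(\pi\rho/2)$ by passing to the limit $\kappa\uparrow4$ in a formula obtained from Liouville quantum gravity.

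We give a short proof of this relation by It\^o calculus at $\kappa=4$. The trunk swallows a boundary point no later than the exploration does. One explicit martingale for each of the two curves turns this into an inequality between $\mu$ and $\rho$, and left-right symmetry turns the inequality into the formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

The conformal loop ensemble $\CLE_4$ in the upper half-plane $\H$ is a conformally invariant random collection of disjoint simple loops, none of which touches the real line \cite{She09,SW12}. Its loops can be discovered one after the other by a curve which moves from $0$ to $\infty$ between the loops and goes around each loop that it runs into. Sheffield \cite{She09} proposed a family of such explorations, indexed by a drift $\mu\in\R$ which pushes the curve sideways while it is not tracing a loop.

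The definition is as follows. Let $B$ be a standard Brownian motion, let $\ell$ be its local time at $0$ (normalized as an occupation density), and let
\[
P_t=\lim_{\epsilon\to0}\int_0^t 1(|B_s|\ge\epsilon)\,\frac{ds}{B_s}
\]
be its principal value process. The $\SLE_4^{\langle\mu\rangle}(-2)$ process is the chordal Loewner chain driven by
\begin{equation}\label{eq:xi}
\xi=2B+O,\qquad\text{where}\quad O=\mu\ell-P .
\end{equation}
Its geometry was described by Miller, Sheffield and Werner. We quote their result, which is Proposition 5.3 of \cite{MSW17} together with the surrounding discussion, in the conventions of \cite[Section 1.1]{Leh23}.

\begin{thm}[\cite{MSW17}]\label{thm:msw}
For each $\mu\in\R$, the chain driven by \eqref{eq:xi} is almost surely generated by a continuous curve $\gamma$. This curve is obtained from a simple curve $\eta$, called its trunk, by inserting in chronological order those loops of a $\CLE_4$ in $\H$ that $\eta$ meets. The trunk is an $\SLE_4(\rho,-2-\rho)$ for some $\rho=R(\mu)$, where $R\colon\R\to(-2,0)$ is an increasing bijection and $R(-\mu)=-2-R(\mu)$.
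\end{thm}

Here the weight $\rho$ is at $0^-$ and the weight $-2-\rho$ is at $0^+$. The function $R$ was identified by Lehmkuehler, and our purpose is to give a short proof of his theorem.

\begin{thm}[\cite{Leh23}]\label{thm:main}
For all $\mu\in\R$, the value $\rho=R(\mu)$ satisfies $\mu=-\pi\cot(\pi\rho/2)$.
\end{thm}

The argument in \cite{Leh23}, which is the only earlier one that we know of, starts from the corresponding relation for $\CLE_\kappa$ with $\kappa<4$. That relation was derived in \cite{MSW22} by means of Liouville quantum gravity. One then shows that the explorations, their trunks and certain hulls attached to the trunks converge as $\kappa\uparrow4$. We use neither quantum gravity nor any other value of $\kappa$. Apart from Theorem \ref{thm:msw}, which defines $R$, we need only textbook facts about Brownian motion and Loewner's equation.

\subsection{The formula in terms of GFF level lines}

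Consider a Dirichlet Gaussian free field, normalized so that the height gap across a level line is $2\lambda=\pi$. Its level line from $0$ to $\infty$ at height $c\in(-\lambda,\lambda)$ is an $\SLE_4(c/\lambda-1,-c/\lambda-1)$. Attaching to it the loops that it meets in the $\CLE_4$ coupled with the field gives one of the above explorations (see \cite[Section 5]{MSW17} and \cite[Section 1.2]{Leh23}). In these terms, Theorem \ref{thm:main} says that this exploration has drift $\mu=\pi\tan c$. The field will not appear in our proof.

\subsection{Outline and related work}

Throughout the paper, we encode $\mu$ and $\rho$ by the numbers $a,b\in(0,1)$ given by
\begin{equation}\label{eq:ab}
\mu=-\pi\cot(\pi a)\qquad\text{and}\qquad b=1+\rho/2 ,
\end{equation}
so that the goal is to show that $a=b$. Let $\zeta$ and $\tilde\zeta$ be the capacity times at which $\gamma$ and $\eta$ swallow the point $1$. We prove that
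\[
\E\big(\tilde\zeta^{\,b^2/2}\big)=\infty,\qquad
\E\big(\zeta^{\,p/2}\big)<\infty\ \text{ for }0<p<a^2,\qquad
\tilde\zeta\le\zeta
\]
in Sections \ref{sec:trunk}, \ref{sec:exploration} and \ref{sec:end} respectively. This gives $b\ge a$, and replacing $\mu$ by $-\mu$ gives the reverse inequality.

Let us explain where the cotangent comes from. The integral $\int_0^t ds/(B_s+i0)$ equals $P_t-i\pi\ell_t$, and $-O_t$ is the projection of this complex number onto $\R$ in the direction $e^{i\pi a}$. We obtain a martingale for $\gamma$ by applying the same projection to a holomorphic solution of the relevant differential equation. This solution is an average of $a$-th powers of points in the closed upper half-plane. Its argument therefore lies in $[0,\pi a]$, which is exactly what makes the martingale non-negative.

Two ideas are taken from \cite{Leh23}: the use of the swallowing time of a boundary point as the observable, and the use of symmetry to reduce the theorem to an inequality. Reading off exponents from explicit positive martingales goes back to Lawler, Schramm and Werner (see for instance \cite{LSW02}), and the martingale in Section \ref{sec:trunk} has the product form familiar from \cite{SW05}. Miller and Werner \cite{MW26} have recently argued that formulas for CLEs first obtained through quantum gravity should have direct martingale proofs, and they illustrate this with the backbone exponent and annulus crossings for percolation. The present proof is in the same spirit.

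\section{The trunk: SLE with two force points}\label{sec:trunk}

\subsection{Loewner chains and swallowing times}\label{sec:loewner}

We recall some standard facts (see \cite[Chapter 4]{Law05}). Given a continuous driving function $\xi$ with $\xi_0=0$, the point $1$ evolves according to
\[
\partial_tg_t(1)=\frac{2}{g_t(1)-\xi_t},\qquad g_0(1)=1,
\]
up to its swallowing time $\zeta\in(0,\infty]$. The difference $g_t(1)-\xi_t$ is positive on $[0,\zeta)$, and it tends to $0$ as $t\uparrow\zeta$ if $\zeta$ is finite. If the chain is generated by a curve, then $\zeta$ is the first time at which this curve hits $[1,\infty)$. The hull at time $t$ has half-plane capacity $2t$, and half-plane capacity is monotone under inclusion.

We parameterize each of $\gamma$ and $\eta$ by its own half-plane capacity, and we mark the objects associated with $\eta$ by a tilde.

\subsection{An infinite moment for the trunk}

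Let $\rho\in(-2,0)$. The driving function $\tilde\xi$ of an $\SLE_4(\rho,-2-\rho)$ and its force points $O^-\le\tilde\xi\le O^+$ satisfy
\[
\tilde\xi_t=2\tilde B_t+\int_0^t\frac{\rho\,ds}{\tilde\xi_s-O^-_s}+\int_0^t\frac{(-2-\rho)\,ds}{\tilde\xi_s-O^+_s},
\qquad
O^\pm_t=\int_0^t\frac{2\,ds}{O^\pm_s-\tilde\xi_s},
\]
where $\tilde B$ is a standard Brownian motion and all the integrals are finite \cite[Section 2.2]{MS16}. With $b=1+\rho/2$, the first equation reads $\tilde\xi=2\tilde B+bO^++(1-b)O^-$. We put $U=O^+-\tilde\xi$ and $D=O^+-O^-$. Then $0\le U\le D$, the process $D$ is increasing and absolutely continuous, and
\begin{equation}\label{eq:UD}
U=(1-b)D-2\tilde B,\qquad dD_t=\frac{2D_t}{U_t(D_t-U_t)}\,dt .
\end{equation}

\begin{prop}\label{prop:trunk}
The swallowing time $\tilde\zeta$ of $1$ by an $\SLE_4(\rho,-2-\rho)$ satisfies $\E(\tilde\zeta^{\,b^2/2})=\infty$.
\end{prop}

\begin{proof}
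Let $N=U^bD^{-b(1-b)}$, and note that $0\le N\le D^{b^2}$. As long as $U>0$, It\^o's formula and \eqref{eq:UD} give
\[
\frac{dN_t}{N_t}=-\frac{2b}{U_t}\,d\tilde B_t+b(1-b)\left(\Big(\frac1{U_t}-\frac1{D_t}\Big)dD_t-\frac{2\,dt}{U_t^2}\right)=-\frac{2b}{U_t}\,d\tilde B_t .
\]

Suppose that $\E(\tilde\zeta^{\,b^2/2})<\infty$, so that in particular $\tilde\zeta<\infty$ a.s. On $[0,\tilde\zeta)$, the difference $Z=\tilde g(1)-O^+$ solves the linear equation $\dot Z=-2Z/(U(\tilde g(1)-\tilde\xi))$, whose coefficient is locally integrable. Hence $Z$ stays positive. This means that $U<\tilde g(1)-\tilde\xi$ on $[0,\tilde\zeta)$, and so $U_{\tilde\zeta}=0$. By \eqref{eq:UD} we get $D_{\tilde\zeta}=2\tilde B_{\tilde\zeta}/(1-b)$, and the Burkholder--Davis--Gundy inequality \cite[Theorem IV.4.1]{RY99} yields
\[
\E\big(D_{\tilde\zeta}^{\,b^2}\big)\le C\,\E\big(\tilde\zeta^{\,b^2/2}\big)<\infty .
\]

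Since $\tilde\zeta>0$ and $U_t>0$ for almost every $t$, there is a deterministic $t_0>0$ for which the event $A=\{t_0<\tilde\zeta,\ U_{t_0}>0\}$ has positive probability. Let $\sigma=\inf\{t\ge t_0\colon U_t=0\}$, so that $\sigma\le\tilde\zeta$ on $A$. The process $(1_AN_{t\wedge\sigma})_{t\ge t_0}$ is a local martingale dominated by the integrable variable $D_{\tilde\zeta}^{\,b^2}$. Therefore $0<\E(1_AN_{t_0})=\E(1_AN_\sigma)=0$, a contradiction.
\end{proof}

\section{The exploration: generalized SLE}\label{sec:exploration}

In this section we fix $\mu\in\R$, define $a\in(0,1)$ by \eqref{eq:ab}, and consider the chain driven by \eqref{eq:xi}.

\subsection{The principal value as a projection}

Define the real-linear map $\Pi\colon\C\to\R$ by
\[
\Pi z=\Re z+\frac{\mu}{\pi}\Im z,\qquad\text{that is,}\qquad \Pi(re^{i\theta})=r\,\frac{\sin(\pi a-\theta)}{\sin(\pi a)} .
\]
It fixes the real numbers, and it is non-negative on the sector $\{re^{i\theta}\colon r\ge0,\ 0\le\theta\le\pi a\}$. The next lemma is the Sokhotski--Plemelj formula applied to Brownian local times (see \cite{BY87} for background on $P$).

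\begin{lemma}\label{lem:plemelj}
Almost surely, $\int_0^t\Pi\big(1/(B_s+i\epsilon)\big)\,ds\to-O_t$ as $\epsilon\downarrow0$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
Let $L^y_t$ be the local time of $B$ at $y$. Uniformly for $t$ in a bounded interval, the function $y\mapsto L^y_t$ is H\"older continuous and has bounded support \cite[Section VI.1]{RY99}. The occupation time formula gives $P_t=\int_0^\infty(L^y_t-L^{-y}_t)\,dy/y$ and
\[
\int_0^t\frac{ds}{B_s+i\epsilon}=\int_0^\infty\frac{y\,(L^y_t-L^{-y}_t)}{y^2+\epsilon^2}\,dy-i\int_\R\frac{L^{\epsilon y}_t}{1+y^2}\,dy .
\]
By dominated convergence, this tends to $P_t-i\pi\ell_t$ locally uniformly in $t$. Finally, we have $\Pi(P_t-i\pi\ell_t)=P_t-\mu\ell_t=-O_t$.
\end{proof}

\subsection{An explicit function}

Using the principal branch of the power, we define for $v\in\overline\H$
\[
f(v)=a\int_0^\infty\Big(1+\frac vs\Big)^a\frac{ds}{(1+s)^{1+a}} .
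\]
This function is continuous on $\overline\H$ and holomorphic in $\H$. (It is Euler's integral for a multiple of ${}_2F_1(-a,a;1;1-v)$, but we will not need this.) We also fix $\delta=(1-a)/2$.

\begin{lemma}\label{lem:f}
The function $f$ has the following properties.
\begin{enumerate}
\item[(i)] $f(0)=1$, $f\ge1$ on $[0,\infty)$, and $\Pi f\ge0$ on $\overline\H$.
\item[(ii)] $v(1-v)f''-vf'+a^2f=0$ in $\H$.
\item[(iii)] There is a constant $C$ such that $|f(v)-1|+|vf'(v)|\le C|v|^{1-\delta}$ for all $v\in\H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $a(1+s)^{-1-a}\,ds$ is a probability measure and $(1+v/s)^a$ has its argument in $[0,\pi a]$. For (ii), write $f(v)=a\int_0^\infty\phi\,ds$ with $\phi=(s+v)^as^{-a}(1+s)^{-1-a}$. Then
\begin{align*}
v(1-v)\,\partial_v^2\phi-v\,\partial_v\phi+a^2\phi
&=\frac{a\,\phi}{(s+v)^2}\,\big(a(s^2+2sv+v)-v(1+s)\big)\\
&=-a\,\partial_s\big((s+v)^{a-1}s^{1-a}(1+s)^{-a}\big),
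\end{align*}
and the function differentiated in the last line vanishes at $s=0$ and at $s=\infty$. For (iii), the bounds $|s+v|\ge|s-|v||$ and $(1+s)^{-1-a}\le s^{-\delta}$ give
\[
|f'(v)|\le\int_0^\infty\big|s-|v|\big|^{a-1}s^{-a-\delta}\,ds=|v|^{-\delta}\int_0^\infty|s-1|^{a-1}s^{-a-\delta}\,ds .
\]
The last integral is finite since $0<\delta<1-a$. Integrating along the segment from $0$ to $v$ gives the bound on $f(v)-1$.
\end{proof}

For $x>0$ and $w\in\overline\H$, we now set
\[
F(x,w)=x^{a^2}f(2w/x).
\]
If $w\in\H$ and $v=2w/x$, then $F_x=x^{a^2-1}(a^2f(v)-vf'(v))$ and $F_{ww}=4x^{a^2-2}f''(v)$. Parts (ii) and (iii) of the lemma thus become
\begin{gather}
\frac12F_{ww}+\Big(\frac{2}{x-2w}+\frac1w\Big)F_x=0,\label{eq:pde}\\
\big|F_x(x,w)-a^2x^{a^2-1}\big|\le Cx^{a^2-1}|w/x|^{1-\delta}.\label{eq:Fx}
\end{gather}

\subsection{Finite moments for the exploration}

For $t<\zeta$, let
\[
Y_t=g_t(1)-\xi_t\qquad\text{and}\qquad X_t=g_t(1)-O_t=Y_t+2B_t .
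\]
Both processes start at $1$, and $Y$ is positive. So is $X$. Indeed, at a first zero of $X$ we would have $B=-Y/2<0$. Near such a time, $X$ solves the linear equation $\dot X=2/Y+1/B=X/(BY)$, so it would already have vanished earlier.

We will show by optional stopping for $\Pi F(X,B)$ that $B$ is unlikely to become large before time $\zeta$. For $r>0$, let $T_r=\inf\{t\ge0\colon B_t=r\}$.

\begin{lemma}\label{lem:key}
For all $r>0$, we have $\P(T_r<\zeta)\le(2r)^{-a^2}$.
\end{lemma}

\begin{proof}
For $n\ge2$, let $\tau_n$ be the minimum of $n$ and the first time at which $X$ or $Y$ leaves $(1/n,n)$. Then $\tau_n<\zeta$ and $\tau_n\uparrow\zeta$. Fix $n$ and put $\tau=\tau_n\wedge T_r$. We claim that
\begin{equation}\label{eq:stop}
\E\big(\Pi F(X_\tau,B_\tau)\big)=1 .
\end{equation}
This implies the lemma. Indeed, by Lemma \ref{lem:f}(i) the variable $\Pi F(X_\tau,B_\tau)$ is non-negative, and on $\{T_r\le\tau_n\}$ it is at least $X_\tau^{a^2}\ge(2r)^{a^2}$. Hence $\P(T_r\le\tau_n)\le(2r)^{-a^2}$, and we can let $n\to\infty$.

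To prove \eqref{eq:stop}, we move $B$ off the real line. For $\epsilon\in(0,1)$, let
\[
B^\epsilon=B+i\epsilon,\qquad X^\epsilon_t=g_t(1)+\int_0^t\Pi(1/B^\epsilon_s)\,ds,
\]
and let $\tau^\epsilon$ be the minimum of $\tau$ and the first time at which $|X^\epsilon-X|\ge1/(2n)$. By Lemma \ref{lem:plemelj}, almost surely $X^\epsilon\to X$ uniformly on $[0,\tau]$, and so $\tau^\epsilon=\tau$ for all small $\epsilon$. On $[0,\tau^\epsilon]$, both $X^\epsilon$ and $X^\epsilon-2B$ lie in $[1/(2n),2n]$, and $|B|\le n$. In what follows, $C$ denotes constants that depend only on $a$ and $n$, and the derivatives of $F$ are evaluated at $(X^\epsilon,B^\epsilon)$.

The process $X^\epsilon$ is differentiable, with derivative $2/Y+\Pi(1/B^\epsilon)$. It\^o's formula and \eqref{eq:pde} therefore give, on $[0,\tau^\epsilon]$,
\[
dF(X^\epsilon,B^\epsilon)=F_w\,dB+(\Delta_1+\Delta_2)F_x\,dt,
\]
where
\[
\Delta_1=\frac2Y-\frac{2}{X^\epsilon-2B^\epsilon}\qquad\text{and}\qquad\Delta_2=\Pi\Big(\frac1{B^\epsilon}\Big)-\frac1{B^\epsilon}.
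\]
Since $F_w$ is bounded for each fixed $\epsilon$, applying $\Pi$ and taking expectations yields
\begin{equation}\label{eq:ito}
\E\big(\Pi F(X^\epsilon_{\tau^\epsilon},B^\epsilon_{\tau^\epsilon})\big)-\Pi F(1,i\epsilon)=\E\int_0^{\tau^\epsilon}\big(\Pi(\Delta_1F_x)+\Pi(\Delta_2F_x)\big)\,dt .
\end{equation}

The term $\Delta_1F_x$ is bounded by $C$ and tends to $0$ as $\epsilon\to0$. For the other term, note that $\Pi\Delta_2=0$. We may thus subtract the real number $a^2(X^\epsilon)^{a^2-1}$ from $F_x$ without changing $\Pi(\Delta_2F_x)$. Moreover $|\Delta_2|\le C|\Im(1/B^\epsilon)|=C\epsilon|B^\epsilon|^{-2}$, so \eqref{eq:Fx} gives
\[
|\Pi(\Delta_2F_x)|\le C\epsilon\,|B^\epsilon|^{-1-\delta}\le C|B|^{-\delta}.
\]
The middle expression tends to $0$ whenever $B\neq0$, and $\E\int_0^n|B_t|^{-\delta}\,dt<\infty$ since $\delta<1$. By dominated convergence, the right-hand side of \eqref{eq:ito} tends to $0$. By bounded convergence, the left-hand side tends to $\E(\Pi F(X_\tau,B_\tau))-1$. This proves \eqref{eq:stop}.
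\end{proof}

The passage from this bound to moments of $\zeta$ is an instance of Burkholder's one-sided maximal inequality \cite{Bur75}. We include the short argument.

\begin{prop}\label{prop:exploration}
The swallowing time $\zeta$ of $1$ by an $\SLE_4^{\langle\mu\rangle}(-2)$ satisfies $\E(\zeta^{\,p/2})<\infty$ whenever $0<p<a^2$.
\end{prop}

\begin{proof}
We have
\[
\zeta\le T_1+\sum_{k\ge0}1(T_{2^k}<\zeta)\,(T_{2^{k+1}}-T_{2^k}).
\]
As $\zeta$ is a stopping time for $B$, the increment $T_{2^{k+1}}-T_{2^k}$ is independent of $\{T_{2^k}<\zeta\}$, and it has the law of $4^kT_1$. Also $T_1$ has the law of $B_1^{-2}$, so $\E(T_1^{\,p/2})<\infty$ because $p<1$. Subadditivity of $t\mapsto t^{p/2}$ and Lemma \ref{lem:key} now give
\[
\E\big(\zeta^{\,p/2}\big)\le\E\big(T_1^{\,p/2}\big)\Big(1+\sum_{k\ge0}2^{kp}\,2^{-(k+1)a^2}\Big)<\infty.\qedhere
\]
\end{proof}

\section{Completing the proof of the main result}\label{sec:end}

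\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\mu\in\R$, let $\rho=R(\mu)$, and define $a$ and $b$ by \eqref{eq:ab}. Let $\gamma$ be an $\SLE_4^{\langle\mu\rangle}(-2)$ with trunk $\eta$.

We first check that $\tilde\zeta\le\zeta$ almost surely. The time $\zeta$ is finite by Proposition \ref{prop:exploration}, and $\gamma(\zeta)\in[1,\infty)$. Since $\CLE_4$ loops do not touch the real line, $\gamma$ is not tracing a loop at this time. By Theorem \ref{thm:msw}, there is therefore a time $s$ such that $\eta(s)=\gamma(\zeta)$ and $\eta([0,s])\subset\gamma([0,\zeta])$. The first property gives $\tilde\zeta\le s$, and the second gives $s\le\zeta$ by monotonicity of half-plane capacity.

If $b<a$, then Proposition \ref{prop:exploration} with $p=b^2$ shows that
\[
\E\big(\tilde\zeta^{\,b^2/2}\big)\le\E\big(\zeta^{\,b^2/2}\big)<\infty,
\]
which contradicts Proposition \ref{prop:trunk}. Hence $b\ge a$, and this holds for every $\mu\in\R$. Replacing $\mu$ by $-\mu$ changes $a$ into $1-a$. Since $R(-\mu)=-2-R(\mu)$, it also changes $b$ into $1-b$. Thus $1-b\ge1-a$ as well, so $a=b$ and
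\[
\mu=-\pi\cot\big(\pi(1+\rho/2)\big)=-\pi\cot(\pi\rho/2).\qedhere
\]
\end{proof}

\begin{remark}
The proof also identifies the critical moment of the two swallowing times. For $p>0$, each of $\E(\zeta^{\,p/2})$ and $\E(\tilde\zeta^{\,p/2})$ is finite if and only if $p<\big(\frac12+\frac1\pi\arctan\frac\mu\pi\big)^2$.
\end{remark}

\end{document}
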